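# MINIMAX AND ADAPTIVE ESTIMATION OF FRACTIONAL COINTEGRATING SUBSPACES

Claude

*Autonomous unpublished manuscript*

We determine the best possible rate for estimating the cointegrating subspaces of a semiparametric fractional common-components model. Suppose that the short-memory part of the spectrum has smoothness $\beta>0$ at the origin, and that the memory parameter of a subspace is at distance $\alpha$ from the nearest other one. The minimax rate for the angle is $n^{-(\beta+\alpha)/(2\beta+1)}$ if $\alpha<1/2$, $(n\log n)^{-1/2}$ if $\alpha=1/2$, and $n^{-\alpha}$ if $\alpha>1/2$. Gaussianity is not required. We construct a single estimator that uses no knowledge of the number of subspaces, their dimensions, the memory parameters or the smoothness. It attains these rates, except that $n$ is replaced by $n/\log\log n$ when $\alpha<1/2$. We show that this loss is unavoidable.

**1. Introduction.** A multivariate long-memory series may satisfy several cointegrating relations whose errors have different memory. Chen and Hurvich [6] described this by a common-components model, in which $\mathbb R^q$ splits into orthogonal subspaces $\mathcal B_0,\dots,\mathcal B_s$ with memory parameters $d_0>\dots>d_s$. They estimated $\mathcal B_k$ by eigenvectors of an averaged periodogram matrix. Their Theorem 1 states that, for Gaussian data and known dimensions, the sine of the angle between the true and estimated subspaces is $O_p(n^{-\alpha_k})$, where $\alpha_k=\min_{l\ne k}|d_k-d_l|$. Eigenanalysis has since been developed for non-Gaussian nonstationary series by Zhang, Robinson and Yao [17]. Ammon, Hartl and Tschernig [3] treat large panels, and again separate groups of factors at the rate $n^{-\text{gap}}$.

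Faster rates are known for small gaps in more structured settings. Hualde and Robinson [11] attain $n^{-1/2}$ in a parametric bivariate model, and Abry, Didier and Li [2] estimate the mixing matrix when the components are independent and Gaussian. The closest semiparametric results are those of Robinson [16] and of Hualde and Robinson [12]. The latter treat gaps strictly above and strictly below $1/2$, with the cointegrating equations specified in advance.

Robinson [16] considers a stationary bivariate system with gap $\alpha<1/2$ and smoothness $\beta\le2$. He obtains the rate $m^{-1/2}(m/n)^{\alpha}$ for bandwidths satisfying $m^{1+2\beta}\log^2m=o(n^{2\beta})$. With $\beta$ known, this comes within logarithmic factors of $n^{-(\beta+\alpha)/(2\beta+1)}$. However, his smoothness condition is imposed on an observed coordinate. In the common-components model that coordinate generally contains the less persistent component as well, which limits his exponent $\beta$ to $\alpha$, however smooth the components are. We know of no earlier minimax lower bound for the problem.

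The aim of this paper is to find the optimal rate in the general model, for every gap and every smoothness. Put $n_*=n/\log\log n$ and

$$
\rho_n(\alpha,\beta)=\begin{cases}n^{-(\beta+\alpha)/(2\beta+1)},&\alpha<1/2,\\ (n\log n)^{-1/2},&\alpha=1/2,\\ n^{-\alpha},&\alpha>1/2.\end{cases}\tag{1}
$$

Let $\rho_n^*$ be the same quantity with $n_*$ in place of $n$ in the first line only. Theorems 2 and 3 show that $\rho_n(\alpha_k,\beta)$ is the minimax rate for $\mathcal B_k$ when $\beta$ is known, and that $\rho_n^*(\alpha_k,\beta)$ is the optimal rate when it is not. Thus the rate in [6] is optimal exactly when $\alpha_k>1/2$. For example, with fractional ARMA components and $\alpha_k=0.2$, our estimator has error $O_p(n^{-1/2+\epsilon})$ for every $\epsilon>0$, in place of $O_p(n^{-0.2})$.

Sections 2 and 3 give the model and assumptions. In Section 4, we study covariance matrices at dyadic scales and identify the number and dimensions of the subspaces. In Section 5, we estimate the memory parameters with no restriction on the size of the gaps. The main device is a matrix polynomial that turns the bias into a finite sum of geometric sequences, which a linear filter across scales can remove. Section 6 gives the subspace estimator, and Section 7 the lower bounds. Our results concern rates in probability; we do not derive limit laws or sharp constants.

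Several ingredients come from earlier work. Wavelet log-eigenvalues were used by Abry and Didier [1], and a nonlinear fit across scales by Frecon et al. [7]. The annihilating filter is the classical idea of Prony and Richardson. Local polynomial terms and adaptive bandwidths for a scalar memory parameter appear in [4, 9]. Our selection rules follow Lepski [14] and Goldenshluger and Nemirovski [10]. Carpentier and Kim [5] proved an analogous $\log\log n$ penalty for tail index estimation.

**2. The common-components model.** After enough differencing to achieve stationarity, we observe the $q\times1$ vectors

$$
y_t=\mu+A_0u_t^{(0)}+\dots+A_su_t^{(s)}=\mu+Az_t,\qquad t=1,\dots,n.\tag{2}
$$

Here $A=[A_0\ \dots\ A_s]$ is invertible, $u_t^{(k)}$ has dimension $a_k$ and memory parameter $d_k$, and $1/2>d_0>\dots>d_s$. The case $s=0$ of no cointegration is allowed. Write

$$
\mathbf d=(d_0,\dots,d_s),\qquad D=\operatorname{diag}(d_0I_{a_0},\dots,d_sI_{a_s}),\qquad \nu_k=d_k-d_{k+1}.
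$$

Let $j_k=a_0+\dots+a_k$ and $N_k=\{j_{k-1}+1,\dots,j_k\}$, with $j_{-1}=0$.

Let $P_k$ be the orthogonal projector onto the column space of $[A_0\ \dots\ A_k]$, with $P_{-1}=0$. The subspace $\mathcal B_k$ of [6] is the range of $P_k-P_{k-1}$. For subspaces with orthogonal projectors $P_{\mathcal U}$ and $P_{\mathcal V}$, put

$$
\operatorname{dist}(\mathcal U,\mathcal V)=2^{-1/2}\|P_{\mathcal U}-P_{\mathcal V}\|_F .
$$

When the dimensions agree, this equals $\|\sin\Theta(\mathcal U,\mathcal V)\|_F$.

We write $\|\cdot\|$ for the operator norm and order symmetric matrices by positive semidefiniteness. For symmetric $S$, let $\Pi_j(S)$ project onto the eigenvectors of its $j$ largest eigenvalues. This is a nearest rank-$j$ projector to $S$ in Frobenius norm. Hence, for every rank-$j$ orthogonal projector $P$,

$$
\|\Pi_j(S)-P\|_F\le2\|S-P\|_F.\tag{3}
$$

**3. Assumptions.** Fix $\beta>0$ and $L\ge2$.

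ASSUMPTION 1. *We have $z_t=\sum_{u\in\mathbb Z}\psi_u\varepsilon_{t-u}$ with $\sum\|\psi_u\|^2<\infty$. The $\varepsilon_t$ are independent, with mean zero, identity covariance and $\mathbb E\|\varepsilon_t\|^4\le L$.*

Let $\Psi(\omega)=\sum\psi_ue^{-iu\omega}$ and $f=\Psi\Psi^*$, so that $f/2\pi$ is the spectral density of $\{z_t\}$.

ASSUMPTION 2. *There are Hermitian matrices $G_i$, indexed by the integers $0\le i<\beta$, with $\|G_i\|\le L$ and $\operatorname{Re}G_0\ge L^{-1}I$, such that*

$$
\Big\|\omega^Df(\omega)\omega^D-\sum_{i<\beta}G_i\omega^i\Big\|\le L\omega^\beta,\qquad 0<\omega\le1/L.
$$

*Moreover, $\int_{1/L}^\pi\|f\|\le L$.*

ASSUMPTION 3. *$\|A\|\le L$, $\|A^{-1}\|\le L$, $d_s\ge-L$, and $\nu_k\ge1/L$ for all $k<s$.*

Let $\mathcal P(\beta,L)$ be the class of models (2) satisfying these assumptions, with any $s$ and any $a_0,\dots,a_s$. The components may be correlated, with arbitrary phases. The constant $L$ serves only to express uniformity, and no estimator below uses it.

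Every model in Section 3 of [6] lies in some $\mathcal P(\beta,L)$. Indeed, near zero each entry of their $\omega^D\Psi(\omega)$ is a nonnegative power of $\omega$ times a continuously differentiable function, and $\omega^Df\omega^D$ has a positive definite limit. If $z_t$ is a fractionally integrated stationary and invertible vector ARMA process, Assumption 2 holds for every $\beta$, with a suitable $L$.

Unless otherwise stated, constants $c,C>0$ depend only on $q,\beta,L$, the taper below, and any parameters fixed in the statement at hand. All order symbols and probability statements are uniform over $\mathcal P(\beta,L)$. In particular, $X_n=O_p(x_n)$ means that for each $\gamma>0$ there are $C$ and $n_0$ such that $\mathbb P(|X_n|>Cx_n)\le\gamma$ for all $n\ge n_0$ and all models in the class.

**4. The multiscale covariance matrices and their eigenvalues.** Fix a nonzero real $C^\infty$ taper $\phi$ supported in $(0,1)$. Put $g(x)=\phi(x+1)-\phi(x)$ and $\hat g(x)=\int g(u)e^{iux}du$. For $\ell\ge1$, let $b_\ell=2^\ell$ and $m_\ell=\lfloor n/b_\ell\rfloor-1$. Whenever $m_\ell\ge1$, define

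$$
W_{\ell h}=b_\ell^{-1/2}\sum_tg(t/b_\ell-h)y_t,\qquad S_\ell=\frac1{m_\ell}\sum_{h=1}^{m_\ell}W_{\ell h}W_{\ell h}'.
$$

These involve only $y_1,\dots,y_n$ and do not depend on $\mu$. For a matrix $X_\ell$ attached to scale $\ell$, write

$$
\tilde X_\ell=b_\ell^{-D}A^{-1}X_\ell A'^{-1}b_\ell^{-D},
$$

always with the true $A$ and $D$. Set

$$
\mathcal L=\{\ell:b_\ell\ge\log n,\ m_\ell\ge\log n\},\qquad t_\ell=(\log\log n/m_\ell)^{1/2}.
$$

Let $\Omega(\mathbf d)$ have entries $\Omega_{kl}=\pi^{-1}\int_0^\infty|\hat g(x)|^2x^{-d_k-d_l}dx$. It is a Gram matrix of linearly independent functions, and hence positive definite. Define

$$
\Lambda(\mathbf d)=\frac{2q}{\lambda_{\min}(\Omega(\mathbf d))}\sup_x\sum_{v\in\mathbb Z}|\hat g(x+2\pi v)|^2\max_k|x+2\pi v|^{-2d_k}.
$$

This known function is positive and continuous on $\{1>d_0>\dots>d_s\}$.

LEMMA 1. *There are real symmetric $\Gamma_i$ with $\|\Gamma_i\|\le C$ and $\Gamma_0\ge cI$, and centered symmetric random matrices $\Xi_\ell$, such that*

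$$
\tilde S_\ell=\sum_{i<\beta}b_\ell^{-i}\Gamma_i+\Xi_\ell+R_\ell,\qquad \mathbb E\|R_\ell\|\le Cb_\ell^{-\beta},
$$

*and the following hold.*

(i) *For nonrandom linear maps $\mathcal D_\ell$ on the symmetric matrices,*

$$
\mathbb E\Big\|\sum_\ell\mathcal D_\ell(m_\ell^{1/2}\Xi_\ell)\Big\|_F^2\le C\sum_\ell\|\mathcal D_\ell\|^2.
$$

(ii) *With probability tending to one, for all $\ell\in\mathcal L$,*

$$
\|R_\ell\|\le Cb_\ell^{-\beta},\qquad\|\Gamma_0^{-1/2}\Xi_\ell\Gamma_0^{-1/2}\|\le3q\Lambda(\mathbf d)t_\ell.
$$

Our counterpart of the averaged periodogram matrix of [6] is $\bar S=\sum_\ell e^{-m_\ell}S_\ell$.

LEMMA 2. *For each $\gamma>0$ there is a $C$ such that, for large $n$ and with probability at least $1-\gamma$, the matrix $S=\bar S$ satisfies*

$$
C^{-1}An^{2D}A'\le S\le CAn^{2D}A'.\tag{4}
$$

*Any symmetric $S$ satisfying (4) has $\lambda_i(S)\asymp n^{2d_k}$ for $i\in N_k$, the eigenvalues being in decreasing order, and $\|\Pi_{j_k}(S)-P_k\|_F=O(n^{-\nu_k})$ for $k<s$.*

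REMARK 1. Lemma 1 of [6], which does not assume Gaussianity, states that their averaged periodogram matrix $I_m$ is such that $n^{-D}A^{-1}I_mA'^{-1}n^{-D}$ converges in law to an almost surely positive definite matrix. So $I_m$ satisfies (4) with arbitrarily high probability. The second part of Lemma 2 therefore also removes Gaussianity from their Theorem 1 for their own estimator.

Arrange the numbers $\log\lambda_i(\bar S)/(2\log n)$ in decreasing order, and cut the list wherever neighbors differ by more than $(\log n)^{-1/2}$. Let $\hat a_0,\dots,\hat a_{\hat s}$ be the group sizes and $\bar{\mathbf d}$ the vector of group averages. By Lemma 2 these numbers are within $O_p(1/\log n)$ of the diagonal entries of $D$. Hence, with probability tending to one,

$$
\hat s=s,\qquad\hat a_k=a_k,\qquad|\bar d_k-d_k|\le(\log n)^{-1/2}\quad\text{for all }k.\tag{5}
$$

All estimators below use the estimated block sizes, from which we drop the hats. They may be given arbitrary values when their definitions fail, an event whose probability tends to zero.

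**5. Estimation of the memory parameters.** A *candidate of degree $r$* is a tuple $\check\theta=(\check A,\check{\mathbf d},\check\Gamma_0,\dots,\check\Gamma_r)$, with $\check A$ invertible and each $\check\Gamma_i$ real symmetric. Quantities formed from a candidate carry a check. Put

$$
M_\ell(\check\theta)=\check Ab_\ell^{\check D}\Big(\sum_{i=0}^rb_\ell^{-i}\check\Gamma_i\Big)b_\ell^{\check D}\check A'.
$$

Let $\theta_r=(A,\mathbf d,\Gamma_0,\dots,\Gamma_r)$ be the true candidate, where $\Gamma_i=0$ for $i\ge\beta$.

Let $E_i(S)$ be the $i$th elementary symmetric function of the eigenvalues of $S$, with $E_0=1$, and define

$$
Y_j(S)=\sum_{i=1}^j(-1)^{i-1}E_{j-i}(S)S^i.
$$

Fix $k$, and write $j=j_k$ and $I_0=\{1,\dots,j\}$. For a $j$-element set $I\subset\{1,\dots,q\}$, let $d_I=\sum_{i\in I}D_{ii}$, and let $A_I$ consist of the corresponding columns of $A$. Put $\sigma=\sigma_k=d_{I_0}$. Let $\mathcal E(\mathbf d)$ be the list, with repetitions, of the exponents

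$$
d_I+d_J-i,\qquad|I|=|J|=j,\quad0\le i\le jr,\quad(I,J,i)\ne(I_0,I_0,0).
$$

Each of them is at most $2\sigma-1/L$.

LEMMA 3. (i) *For $b\ge1$ and symmetric $X$,*

$$
b^{-2\sigma}Y_j(Ab^DXb^DA')=\kappa(X)P_k+b^{-\nu_k}\mathcal R_b(X),
$$

*where $\kappa(X)=\det(A_{I_0}'A_{I_0})\det X_{I_0I_0}$, and $\mathcal R_b$ is a matrix-valued polynomial of degree $j$ whose coefficients are bounded uniformly in $b$. The last term is absent if $k=s$.*

(ii) *For any candidate of degree $r$, there are matrices $\check C_\xi$, not depending on $\ell$, such that*

$$
Y_j(M_\ell(\check\theta))=\check\kappa(\check\Gamma_0)b_\ell^{2\check\sigma}\check P_k+\sum_{\xi\in\mathcal E(\check{\mathbf d})}b_\ell^\xi\check C_\xi .
$$

For a polynomial $p(x)=\sum p_ux^u$ and a sequence $X_\ell$, write $p[X]_\ell=\sum p_uX_{\ell+u}$. This filter multiplies the sequence $b_\ell^\xi$ by $p(2^\xi)$. Therefore

$$
p_{\mathbf d}(x)=\prod_{\xi\in\mathcal E(\mathbf d)}(x-2^\xi)
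$$

removes every term in Lemma 3(ii) except the leading one. This gives the following stability result. It needs no bound on $\check A$, which cannot in general be estimated consistently.

LEMMA 4. *Fix $r$. There are $K,c_0,C$ with the following property. Let $\check\theta$ have degree $r$ and the true block sizes, with $\max_k|\check d_k-d_k|\le c_0$. Suppose that*

$$
\|\tilde M_{\ell'}(\check\theta)-\tilde M_{\ell'}(\theta_r)\|\le\delta\le c_0\qquad\text{for }\ell\le\ell'\le\ell+K.
$$

*Then $\max_k|\check d_k-d_k|\le C\delta$, and $\|\check P_k-P_k\|_F\le C\delta b_\ell^{-\nu_k}$ for $k<s$.*

We now define the estimator. For $\ell\in\mathcal L$, put $r_\ell=\lceil\log n/(2\log b_\ell)\rceil$. Let $\mathcal C_\ell$ be the set of pairs $(\check A,\check{\mathbf d})$ with $\max_k|\check d_k-\bar d_k|\le(\log n)^{-1/2}$ that extend to a candidate of degree $r_\ell$ satisfying

$$
\pm\{M_{\ell'}(\check\theta)-S_{\ell'}\}\le8q\Lambda(\bar{\mathbf d})\,t_{\ell'}S_{\ell'}\qquad\text{for all }\ell'\in\mathcal L,\ \ell'\ge\ell.\tag{6}
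$$

Let $\hat\ell$ be the smallest $\ell\in\mathcal L$ for which $\bigcap_{\ell'\in\mathcal L,\,\ell'\ge\ell}\mathcal C_{\ell'}$ is nonempty. Choose $(\hat A,\hat{\mathbf d})$ in that intersection, and form $\hat P_k$ from $\hat A$.

The constraints are semialgebraic in $\check A$, $2^{\check d_k}$ and $\check\Gamma_i$, so a measurable choice exists. They are not convex, and we make no claim about computational efficiency.

THEOREM 1. *For every $\beta$ and $L$, with probability tending to one uniformly over $\mathcal P(\beta,L)$, the number and dimensions of the subspaces are correctly identified, and*

$$
\max_k|\hat d_k-d_k|\le Cn_*^{-\beta/(2\beta+1)},\qquad\|\hat P_k-P_k\|_F\le Cn_*^{-(\beta+\nu_k)/(2\beta+1)}\quad(k<s).
$$

The exponent for $\hat d_k$ is the minimax exponent for the memory parameter of a directly observed scalar series [8]. It holds here however small the gaps are.

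**6. Estimation of the cointegrating subspaces.** The bound for $\hat P_k$ can be improved when $\nu_k\ge1/2$, or when $\beta$ is known. Fix $k<s$ and a degree $r$, and define

$$
\hat p=p_{\hat{\mathbf d}}^{\,2},\qquad Z_\ell=\hat p[Y_j(S)]_\ell,\qquad T_\ell^{(r)}=\frac{jZ_\ell}{\operatorname{tr}Z_\ell}.
$$

Because $\hat p$ has double roots, the error in $\hat{\mathbf d}$ enters only to second order.

LEMMA 5. *Fix $r$. Let $K$ be the degree of $p_{\mathbf d}^2$, $\beta_r=\min(\beta,r+1)$ and $\eta=n_*^{-\beta/(2\beta+1)}$. There are nonrandom linear maps $\mathcal D_{\ell u}$ of bounded norm such that, with probability tending to one, for all $\ell$ with $\ell,\ell+K\in\mathcal L$,*

$$
T_\ell^{(r)}-P_k=b_\ell^{-\nu_k}\Big\{\sum_{u=0}^K\mathcal D_{\ell u}(\Xi_{\ell+u})+O(t_\ell^2+\eta^2+b_\ell^{-\beta_r})\Big\}.
$$

When $\nu_k=1/2$, all coarse scales are equally informative, so we average over them. For integers $1\le i\le\frac12\log_2\log n$, let $U_i$ be the average of $T_\ell^{(0)}$ over

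$$
\mathcal L_i=\{\ell:\log^2n\le m_\ell\le n^{2^{-i}}\}.
$$

Let $\hat\imath$ be the smallest $i$ such that $\|U_i-U_{i'}\|_F\le2^{i'+1}(n\log n)^{-1/2}$ for all $i'\ge i$. With $\hat\nu_k=\hat d_k-\hat d_{k+1}$, define

$$
P_k^\star=\begin{cases}\hat P_k,&\hat\nu_k<1/2-1/\log n,\\ \Pi_{j_k}(U_{\hat\imath}),&|\hat\nu_k-1/2|\le1/\log n,\\ \Pi_{j_k}(\bar S),&\hat\nu_k>1/2+1/\log n.\end{cases}\tag{7}
$$

Set $P_{-1}^\star=0$ and $P_s^\star=I$. Our estimator $\hat{\mathcal B}_k$ is the range of $\Pi_{a_k}(P_k^\star-P_{k-1}^\star)$.

If $\beta$ is known, replace $\hat P_k$ in the first line of (7) by $\Pi_{j_k}(T_\ell^{(r)})$, where $r=\lceil\beta\rceil-1$ and $\ell$ is the first scale with $b_\ell\ge n^{1/(2\beta+1)}$. Denote the resulting subspaces by $\hat{\mathcal B}_k^\beta$.

THEOREM 2. *For every $\beta>0$ and $L\ge2$, uniformly over $\mathcal P(\beta,L)$ and $0\le k\le s$,*

$$
\begin{aligned}
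\operatorname{dist}(\hat{\mathcal B}_k,\mathcal B_k)&=O_p\{\rho_n^*(\nu_{k-1},\beta)+\rho_n^*(\nu_k,\beta)\},\\
\operatorname{dist}(\hat{\mathcal B}_k^\beta,\mathcal B_k)&=O_p\{\rho_n(\nu_{k-1},\beta)+\rho_n(\nu_k,\beta)\},
\end{aligned}
$$

*where terms involving $\nu_{-1}$ or $\nu_s$ are omitted. In particular, for fixed $\mathbf d$ with $s\ge1$, the two errors are $O_p(\rho_n^*(\alpha_k,\beta))$ and $O_p(\rho_n(\alpha_k,\beta))$, respectively.*

**7. Lower bounds.** Neither rate can be improved, even if the data are Gaussian and the dimensions and memory parameters are known. Fix $s\ge1$, the block sizes, $\mathbf d$ and $k$. Let $\mathcal G(\beta,L)$ consist of the Gaussian members of $\mathcal P(\beta,L)$ having these block sizes and memory parameters.

THEOREM 3. *Let $0<\beta_1<\beta_2$, let $L$ be sufficiently large, and let $\gamma\in(0,1)$. There is a $c>0$ such that, for all large $n$, every estimator $\mathcal U$ of $\mathcal B_k$ satisfies*

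$$
\sup_{\mathbb P\in\mathcal G(\beta,L)}\mathbb P\{\operatorname{dist}(\mathcal U,\mathcal B_k)>c\rho_n(\alpha_k,\beta)\}\ge1-\gamma\quad\text{for each }\beta\in[\beta_1,\beta_2],\tag{8}
$$

*and*

$$
\sup_{\beta\in[\beta_1,\beta_2]}\ \sup_{\mathbb P\in\mathcal G(\beta,L)}\mathbb P\{\operatorname{dist}(\mathcal U,\mathcal B_k)>c\rho_n^*(\alpha_k,\beta)\}\ge1-\gamma.\tag{9}
$$

**8. Proofs.**

8.1. *Proofs for Section 4.*

PROOF OF LEMMA 1. Write $b=b_\ell$, $m=m_\ell$ and $g_b(\omega)=b^{-1/2}\sum_tg(t/b)e^{it\omega}$. Poisson summation gives

$$
g_b(\omega)=b^{1/2}(e^{-ib\omega}-1)\sum_v\hat\phi(b\omega+2\pi vb).
$$

Thus, for every fixed $N$ and $|\omega|\le\pi$,

$$
g_b(\omega)=b^{1/2}\hat g(b\omega)+O(b^{-N}\min\{1,b|\omega|\}),\qquad|\hat g(x)|\le\frac{C\min\{1,|x|\}}{(1+|x|)^N}.\tag{10}
$$

The vector $b^{-D}A^{-1}W_{\ell h}$ is the output at time $hb$ of the filter with transfer function $g_bb^{-D}\Psi$, applied to $\{\varepsilon_t\}$. Split it as $X_h+X_h^\circ$ by restricting this function to $|\omega|\le1/L$ and to the complement. Write $X_h=\sum_t\zeta(hb-t)\varepsilon_t$, with transfer function $\hat\zeta$. Since $\||x|^{-D}\|\le|x|^{-1/2}+|x|^L$, Assumption 2 and (10) give

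$$
\|\hat\zeta(\omega)\|\le Cb^{1/2}(1+b|\omega|)^{-2},\qquad\mathbb E\|X_h\|^2\le C,\qquad\mathbb E\|X_h^\circ\|^2\le Cb^{-2\beta-2}.\tag{11}
$$

Put $\Xi_\ell=m^{-1}\sum_{h=1}^m(X_hX_h'-\mathbb EX_hX_h')$. Substituting $x=b\omega$ in $(2\pi)^{-1}\int\hat\zeta\hat\zeta^*$, we obtain

$$
\mathbb EX_hX_h'=\sum_{i<\beta}b^{-i}\Gamma_i+O(b^{-\beta}),\qquad\Gamma_i=\frac1\pi\int_0^\infty|\hat g(x)|^2x^i\,x^{-D}(\operatorname{Re}G_i)x^{-D}dx.
$$

The bounds on $\Gamma_i$ follow. The terms of $\tilde S_\ell$ involving $X_h^\circ$ have expected norm $O(b^{-\beta-1})$. Markov's inequality and $\sum_{\mathcal L}b_\ell^{-1}\to0$ then prove both assertions about $R_\ell$.

Let $\mathbf T_\ell$ be the linear map $(\varepsilon_t)\mapsto(X_1,\dots,X_m)$, viewed as an operator on square-summable sequences. With $x_v=x+2\pi v$, the sequence $\{X_h\}$ has spectral density $F(x)/2\pi$, where

$$
F(x)=b^{-1}\sum_{|x_v|\le b/L}(\hat\zeta\hat\zeta^*)(x_v/b).
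$$

By (11), $\|\mathbf T_\ell\|^2\le\sup_x\|F(x)\|\le C$.

For symmetric $H$, the variable $m^{1/2}\operatorname{tr}(H\Xi_\ell)$ is the centered quadratic form in $(\varepsilon_t)$ with matrix

$$
Q_\ell(H)=m^{-1/2}\mathbf T_\ell'(I_m\otimes H)\mathbf T_\ell.
$$

This matrix has rank at most $qm$ and norm at most $Cm^{-1/2}\|H\|$. Consequently

$$
|\operatorname{tr}Q_\ell(H)Q_{\ell'}(H')|\le C2^{-|\ell-\ell'|/2}\|H\|\|H'\|.
$$

It follows that $\|\sum_\ell Q_\ell(H_\ell)\|_F^2\le C\sum_\ell\|H_\ell\|^2$. Lemma 6(i) now gives part (i), entry by entry.

For part (ii), we need an explicit bound on $F$. By (10) and Assumption 2, uniformly in $x$ as $b\to\infty$,

$$
F(x)=\sum_v|\hat g(x_v)|^2|x_v|^{-D}G_0^\pm|x_v|^{-D}+o(1),
$$

where $G_0^\pm$ is $G_0$ or its complex conjugate, according to the sign of $x_v$. Let $G^\flat$ be the block diagonal part of $\operatorname{Re}G_0$. Since $G_0\ge0$, we have $G_0^\pm\le2\operatorname{Re}G_0\le2qG^\flat$. Block $(k,l)$ of $\Gamma_0$ is $\Omega_{kl}$ times the same block of $\operatorname{Re}G_0$. The Schur product theorem therefore gives $\Gamma_0\ge\lambda_{\min}(\Omega)G^\flat$. Hence

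$$
F(x)\le\{\Lambda(\mathbf d)+o(1)\}\Gamma_0\qquad(\ell\in\mathcal L).
$$

Each entry of $m^{1/2}\Gamma_0^{-1/2}\Xi_\ell\Gamma_0^{-1/2}$ corresponds to $Q=Q_\ell(\Gamma_0^{-1/2}H\Gamma_0^{-1/2})$ for some $H$ with $\|H\|_F\le1$. Thus

$$
\|Q\|_F\le\Lambda(\mathbf d)+o(1),\qquad\|Q\|\le Cm^{-1/2}.
$$

We also need to bound the diagonal blocks $Q_{tt}$. The sequence $h\mapsto\zeta(hb-t)$ has Fourier transform $b^{-1}\sum_{|x_v|\le b/L}\hat\zeta(x_v/b)e^{-itx_v/b}$, which is $O(b^{-1/2})$ by (11). Parseval's identity gives $\sum_h\|\zeta(hb-t)\|_F^2\le C/b$, so $\|Q_{tt}\|_F\le Cm^{-1/2}b^{-1}$. Also $\sum_t\|Q_{tt}\|_F\le Cm^{1/2}$, by (11). Therefore $\sum_t\|Q_{tt}\|_F^2\le C/b$.

Apply Lemma 6(ii) with $x=2\log\log n$, noting that $2\sqrt2<3$. For large $n$, the entry exceeds $3\Lambda(\mathbf d)(\log\log n)^{1/2}$ in absolute value with probability at most

$$
2(\log n)^{-2}+C(m^{-1/2}+b^{-1}).
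$$

The sum of these bounds over $\mathcal L$ tends to zero. The norm of a $q\times q$ matrix is at most $q$ times its largest absolute entry, and part (ii) follows. $\square$

PROOF OF LEMMA 2. We have

$$
n^{-D}A^{-1}\bar SA'^{-1}n^{-D}=\sum_\ell e^{-m_\ell}(b_\ell/n)^D\tilde S_\ell(b_\ell/n)^D,
$$

and $\|(b_\ell/n)^{\pm D}\|\le(m_\ell+2)^L$. The $m_\ell$ are distinct integers, so the expected trace of this matrix is bounded. This gives the upper bound in (4).

For a large fixed $M$, choose $\ell$ with $M\le m_\ell\le3M$. By Lemma 1, $\tilde S_\ell\ge\Gamma_0/2$ with probability at least $1-C/M-o(1)$. All the summands are positive semidefinite, so this one term gives the lower bound.

If $S$ satisfies (4), the min–max principle gives the orders of its eigenvalues. For a unit vector $x$ with $P_kx=0$, the first $j_k$ entries of $A'x$ vanish. Hence

$$
cn^{2d_k}\|\Pi_{j_k}(S)x\|^2\le x'Sx\le Cn^{2d_{k+1}}.
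$$

Finally, $\|\Pi-P\|_F^2=2\|\Pi(I-P)\|_F^2$ for orthogonal projectors of equal rank. $\square$

8.2. *Proofs for Section 5.*

PROOF OF LEMMA 3. Differentiating $\det\{I+x(S+tHS)\}$ at $t=0$ and comparing coefficients of $x^j$ gives

$$
\frac{d}{dt}E_j((I+tH)S)\Big|_{t=0}=\operatorname{tr}\{HY_j(S)\}.
$$

For $S=A\Sigma A'$, cyclic invariance of $E_j$ and the Cauchy–Binet formula give

$$
E_j((I+tH)S)=\sum_{I,J}\det(\Sigma_{IJ})\det\{A_J'(I+tH)A_I\}.
$$

We differentiate this expression and take $\Sigma=b^DXb^D$. Since $H$ is arbitrary,

$$
Y_j(Ab^DXb^DA')=\sum_{I,J}b^{d_I+d_J}\det(X_{IJ})\,A_I\operatorname{adj}(A_J'A_I)A_J'.\tag{12}
$$

The term $I=J=I_0$ equals $b^{2\sigma}\kappa(X)P_k$. Every other term has $d_I+d_J\le2\sigma-\nu_k$. This proves (i). For (ii), apply (12) to the candidate and expand the minors in powers of $b_\ell^{-1}$. $\square$

PROOF OF LEMMA 4. Fix $k$, and put $b=b_\ell$ and $p=p_{\mathbf d}p_{\check{\mathbf d}}$. Take $K$ larger than the degree of $p$ for every $k$. The coefficients of $p$ are bounded. For $c_0$ small, its roots lie in $(0,4^\sigma2^{-1/(2L)}]$. Hence $w=p(4^\sigma)\kappa(\Gamma_0)$ lies in $[c,C]$.

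Let $\Delta_{\ell'}=Y_j(M_{\ell'}(\check\theta))-Y_j(M_{\ell'}(\theta_r))$. Apply Lemma 3(i) to the two bounded matrices $\tilde M_{\ell'}(\check\theta)$ and $\tilde M_{\ell'}(\theta_r)$. For $\ell\le\ell'\le\ell+K$, it gives

$$
\|\Delta_{\ell'}\|\le C\delta b^{2\sigma},\qquad\|(I-P_k)\Delta_{\ell'}\|\le C\delta b^{2\sigma-\nu_k},\tag{13}
$$

the second bound being for $k<s$. By Lemma 3(ii), there is a scalar $\check w$ such that

$$
b^{-2\sigma}p[\Delta]_{\ell+u}=\check w\,4^{u\check\sigma}\check P_k-w\,4^{u\sigma}P_k,\qquad u=0,1.\tag{14}
$$

Taking traces and using (13), we get $\check w=w+O(\delta)$ and $\check w4^{\check\sigma}=w4^\sigma+O(\delta)$. For $c_0$ small, it follows that $\check w\ge w/2$ and $|\check\sigma-\sigma|\le C\delta$. This holds for every $k\le s$. Since $a_kd_k=\sigma_k-\sigma_{k-1}$, with $\sigma_{-1}=0$, the first assertion follows.

Now multiply (14), with $u=0$, on the left by $I-P_k$. By (13), $\|(I-P_k)\check P_k\|\le C\delta b^{-\nu_k}$. The two projectors have equal rank, which gives the second assertion. $\square$

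PROOF OF THEOREM 1. Work on the events in (5) and Lemma 1(ii). For a large constant $B$, let $\ell_*$ be the first scale with $b_{\ell_*}\ge Bn_*^{1/(2\beta+1)}$. Then $t_{\ell_*}\asymp n_*^{-\beta/(2\beta+1)}$, and $r_{\ell_*}\le\lceil\beta+1\rceil$ for large $n$.

Let $\ell_*\le\ell\le\ell'$ be in $\mathcal L$. Since $t_{\ell'}\ge(b_{\ell'}/n_*)^{1/2}$, we have

$$
b_{\ell'}^{-\beta}\le B^{-\beta-1/2}t_{\ell'},\qquad b_{\ell'}^{-r_\ell-1}\le b_\ell^{-1}n^{-1/2}=o(t_{\ell'}).
$$

For $B$ large enough, Lemma 1(ii) therefore yields

$$
\pm\{\tilde M_{\ell'}(\theta_{r_\ell})-\tilde S_{\ell'}\}\le4q\Lambda(\mathbf d)t_{\ell'}\Gamma_0.
$$

Also $\tilde S_{\ell'}=\Gamma_0+o(1)$ and $\Lambda(\bar{\mathbf d})=\Lambda(\mathbf d)+o(1)$. So $\theta_{r_\ell}$ satisfies (6), and $(A,\mathbf d)\in\mathcal C_\ell$ for every $\ell\in\mathcal L$ with $\ell\ge\ell_*$.

It follows that $\hat\ell\le\ell_*$, and hence that $(\hat A,\hat{\mathbf d})\in\mathcal C_{\ell_*}$. Thus this pair extends to a candidate of degree $r_{\ell_*}$ satisfying (6) from scale $\ell_*$ onward, as does the true pair. For large $n$, the scales $\ell_*,\dots,\ell_*+K$ all belong to $\mathcal L$. On these scales the two normalized fits differ by $O(t_{\ell_*})$. Lemma 4, with $\delta=Ct_{\ell_*}$, completes the proof. $\square$

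8.3. *Proofs for Section 6.*

PROOF OF LEMMA 5. Work on the events of Theorem 1 and Lemma 1(ii), and write $b=b_\ell$, $\nu=\nu_k$ and $P=P_k$. The coefficients of $\hat p$ are within $O(\eta)$ of those of $p_{\mathbf d}^2$. Because its roots are double,

$$
|\hat p(2^\xi)|\le C\eta^2\qquad\text{for all }\xi\in\mathcal E(\mathbf d).\tag{15}
$$

By Lemma 3(i), $b^{-2\sigma}Z_\ell=w_\ell P+b^{-\nu}V_\ell$, where

$$
w_\ell=\sum_u\hat p_u4^{u\sigma}\kappa(\tilde S_{\ell+u}),\qquad V_\ell=\sum_u\hat p_u2^{u(2\sigma-\nu)}\mathcal R_{b_{\ell+u}}(\tilde S_{\ell+u}).
$$

First replace each $\tilde S_{\ell+u}$ by $\tilde M_{\ell+u}(\theta_r)$. By (12), $V_\ell$ becomes a sum of terms $\hat p(2^\xi)b^{\xi-2\sigma+\nu}$ times bounded matrices, with $\xi\in\mathcal E(\mathbf d)$ and $\xi\le2\sigma-\nu$. By (15), this sum is $O(\eta^2)$. In the same way, $w_\ell$ becomes $\hat p(4^\sigma)\kappa(\Gamma_0)+O(\eta^2)$.

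Now $\tilde S_{\ell+u}=\tilde M_{\ell+u}(\theta_r)+\Xi_{\ell+u}+O(b^{-\beta_r})$, and $\Xi_{\ell+u}=O(t_\ell)$. Expand the polynomials $\kappa$ and $\mathcal R$ to first order, and replace $\hat p$ by $p_{\mathbf d}^2$ in the linear terms. Using $\eta t_\ell\le t_\ell^2+\eta^2$, we obtain

$$
w_\ell=w+O(t_\ell+\eta+b^{-\beta_r}),\qquad V_\ell=\sum_u\mathcal D_{\ell u}^\circ(\Xi_{\ell+u})+O(t_\ell^2+\eta^2+b^{-\beta_r}).
$$

Here $w=p_{\mathbf d}(4^\sigma)^2\kappa(\Gamma_0)\in[c,C]$, and the linear maps $\mathcal D_{\ell u}^\circ$ are bounded and nonrandom. The lemma follows from the identity

$$
T_\ell^{(r)}-P=b^{-\nu}\,\frac{jV_\ell-P\operatorname{tr}V_\ell}{jw_\ell+b^{-\nu}\operatorname{tr}V_\ell}.\qquad\square
$$

PROOF OF THEOREM 2. By (3), it suffices to show that $\|P_k^\star-P_k\|_F=O_p(\rho_n^*(\nu_k,\beta))$ for $k<s$, with $\rho_n$ in place of $\rho_n^*$ when $\beta$ is known. By Theorem 1, we may assume that $|\hat\nu_k-\nu_k|\le1/\log n$.

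If the third line of (7) is used, then $\nu_k>1/2$, and Lemma 2 applies. If the first line is used, then $\nu_k<1/2$, and Theorem 1 applies. For the version with $\beta$ known, we have $\beta_r=\beta$ and $m_\ell^{-1/2}\asymp b_\ell^{-\beta}\asymp n^{-\beta/(2\beta+1)}$. Lemmas 5 and 1(i) then give

$$
\|T_\ell^{(r)}-P_k\|_F=b_\ell^{-\nu_k}O_p(m_\ell^{-1/2}+t_\ell^2+\eta^2+b_\ell^{-\beta})=O_p(n^{-(\beta+\nu_k)/(2\beta+1)}),
$$

and we conclude by (3).

If the second line is used, then $|\nu_k-1/2|\le2/\log n$. Put $x_n=(n\log n)^{-1/2}$. In this range $x_n\le C\rho_n(\nu_k,\beta)$ and $b_\ell^{-\nu_k}\asymp(m_\ell/n)^{1/2}$.

Choose $i_0=i_0(\beta)$ so large that $m_\ell^{1/2}(\eta^2+b_\ell^{-\beta_0})=O(n^{-c})$ for all $\ell\in\mathcal L_{i_0}$. This is possible because $b_\ell\ge cn^{1/2}$ on these scales. Also $m_\ell^{1/2}t_\ell^2\le\log\log n/\log n$ there. By Lemma 5, with probability tending to one, simultaneously for $i\ge i_0$,

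$$
U_i-P_k=J_i+o(x_n),\qquad J_i=\frac1{|\mathcal L_i|}\sum_{\ell\in\mathcal L_i}\sum_ub_\ell^{-\nu_k}\mathcal D_{\ell u}(\Xi_{\ell+u}).
$$

Since $|\mathcal L_i|\ge c2^{-i}\log n$, Lemma 1(i) gives

$$
\mathbb E\|J_i\|_F^2\le\frac{C}{n|\mathcal L_i|}\le C2^ix_n^2.
$$

Fix $i_1\ge i_0$. By Chebyshev's inequality, with probability at least $1-C2^{-i_1}-o(1)$, we have $\|U_i-P_k\|_F\le2^ix_n$ for all $i\ge i_1$. On that event $\hat\imath\le i_1$, and so

$$
\|U_{\hat\imath}-P_k\|_F\le\|U_{\hat\imath}-U_{i_1}\|_F+\|U_{i_1}-P_k\|_F\le3\cdot2^{i_1}x_n.
$$

As $i_1$ is arbitrary, the error is $O_p(x_n)$, and (3) completes the proof. $\square$

8.4. *Proof of Theorem 3.* Write $\alpha=\alpha_k$. Choose $k'\in\{k-1,k\}$ with $\nu_{k'}=\alpha$, and choose coordinates $a\in N_{k'}$ and $a'\in N_{k'+1}$. Let $\{x_t\}$ be a centered Gaussian process with transfer function $|\omega|^{-D}$, so that its coordinates are independent.

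Fix a smooth even function $\chi$ with $0\le\chi\le1$, equal to $1$ on $[-1/2,1/2]$ and supported in $[-1,1]$. For $1/n\le\lambda\le1$, let $v_t$ be the result of applying the filter $\chi(\omega/\lambda)$ to $x_{t,a}$. With $e_a$ denoting the $a$th unit vector, let $\mathbb P_{\delta,\lambda}$ be the law of the sample

$$
y_t=x_t+\delta v_te_{a'},\qquad t=1,\dots,n.
$$

Write $\mathbb P_0$ for the law when $\delta=0$.

*Membership in the class.* We have $y_t=A_\delta z_t$, where $A_\delta=I+\delta e_{a'}e_a'$ and $z_t=x_t-\delta(x_{t,a}-v_t)e_{a'}$. The transfer function of $z_t$ satisfies

$$
\omega^D\Psi(\omega)=I-\delta\{1-\chi(\omega/\lambda)\}\omega^{-\alpha}e_{a'}e_a',\qquad\omega>0.
$$

If $0\le\delta\le\lambda^{\alpha+\beta}$, the last term has norm at most $2^{\alpha+\beta}\omega^\beta$. The model therefore belongs to $\mathcal G(\beta,L)$, for an $L$ that can be chosen independently of $\beta\in[\beta_1,\beta_2]$.

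*Separation.* The subspaces $\mathcal B_{k'}$ and $\mathcal B_{k'+1}$ of $A_\delta$ are those of the identity matrix, rotated through the angle $\arctan\delta$ in the plane of $e_a$ and $e_{a'}$. Hence

$$
\operatorname{dist}(\mathcal B_k(\delta),\mathcal B_k(\delta'))\ge|\delta-\delta'|/2,\qquad\delta,\delta'\in[0,1].\tag{16}
$$

*Divergence.* Let $\Sigma_n$ be the covariance matrix of $(x_{1,a'},\dots,x_{n,a'})$, and let $\mathbf v=(v_1,\dots,v_n)'$. Revealing the entire trajectories of the other coordinates can only increase the Kullback–Leibler divergence. Given those trajectories, the two laws are Gaussian and differ by the mean shift $\delta\mathbf v$. With $\mathbf e_\omega=(e^{it\omega})_{t=1}^n$, Lemma 7 gives

$$
\begin{aligned}
\operatorname{KL}(\mathbb P_{\delta,\lambda},\mathbb P_0)&\le\frac{\delta^2}2\mathbb E\,\mathbf v'\Sigma_n^{-1}\mathbf v\le C\delta^2\int_0^\lambda\omega^{-2d_{k'}}\,\mathbf e_\omega^*\Sigma_n^{-1}\mathbf e_\omega\,d\omega\\
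&\le C\delta^2\Big(n^{2\alpha}+n\int_{1/n}^\lambda\omega^{-2\alpha}d\omega\Big).
\end{aligned}\tag{17}
$$

The last step uses $d_{k'}<1/2$.

We apply Fano's inequality in the following form. For laws $\mathbb P_1,\dots,\mathbb P_N$ and disjoint events $\mathcal A_1,\dots,\mathcal A_N$,

$$
\min_i\mathbb P_i(\mathcal A_i)\le\frac{\max_i\operatorname{KL}(\mathbb P_i,\mathbb P_0)+\log2}{\log N}.\tag{18}
$$

*Proof of (8).* Take $\lambda=n^{-1/(2\beta+1)}$ and write $\rho=\rho_n(\alpha,\beta)$. In each of the three cases of (1), we have $\rho\le\lambda^{\alpha+\beta}$, and the bracket in (17) is $O(\rho^{-2})$. Let $\mathbb P_i=\mathbb P_{\delta_i,\lambda}$ with $\delta_i=i\rho/N$, for $1\le i\le N$. These laws belong to the class, and their divergences from $\mathbb P_0$ are bounded by a constant independent of $N$.

By (16), the events $\{\operatorname{dist}(\mathcal U,\mathcal B_k(\delta_i))\le\rho/(5N)\}$ are disjoint. For a large fixed $N$, the right side of (18) is less than $\gamma$. This proves (8).

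*Proof of (9).* Only the case $\alpha<1/2$ remains. Then $\rho_n^*(\alpha,\beta)$ is continuous and strictly decreasing in $\beta$, and the ratio of its values at $\beta_1$ and $\beta_2$ is a positive power of $n_*$. We can therefore choose $N\asymp\log n$ points $\beta^{(i)}\in[\beta_1,\beta_2]$ at which the successive values $\rho^{(i)}=\rho_n^*(\alpha,\beta^{(i)})$ have ratio $2$.

For a small $c_1\in(0,1)$, set

$$
\lambda_i=n_*^{-1/(2\beta^{(i)}+1)},\qquad\delta_i=c_1\rho^{(i)}=c_1\lambda_i^{\alpha+\beta^{(i)}}.
$$

Then $\mathbb P_i=\mathbb P_{\delta_i,\lambda_i}$ belongs to $\mathcal G(\beta^{(i)},L)$. By (17),

$$
\operatorname{KL}(\mathbb P_i,\mathbb P_0)\le Cc_1^2n\lambda_i^{2\beta^{(i)}+1}=Cc_1^2\log\log n.
$$

By (16), the events $\{\operatorname{dist}(\mathcal U,\mathcal B_k(\delta_i))\le\delta_i/8\}$ are disjoint. Since $\log N\sim\log\log n$, the right side of (18) is at most $Cc_1^2+o(1)$. Taking $c_1$ small proves (9). $\square$

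**9. Technical lemmas.** The first lemma uses Lindeberg's replacement method for multilinear forms, as in [15].

LEMMA 6. *Let $Q=(Q_{tu})$ be a symmetric operator of finite rank with $q\times q$ blocks, and let $V=\varepsilon'Q\varepsilon-\operatorname{tr}Q$. Under Assumption 1:*

(i) $\mathbb EV^2\le C\|Q\|_F^2$;

(ii) *for $x>0$,*

$$
\mathbb P\{|V|>2\|Q\|_F\sqrt x+4\|Q\|x+2\}\le2e^{-x}+C\|Q\|\|Q\|_F^2+C\sum_t\|Q_{tt}\|_F^2.
$$

PROOF. By approximation in $L^2$, we may suppose that only finitely many blocks are nonzero. Write $V=V_1+V_2$, where $V_1$ comes from the diagonal blocks. Independence gives

$$
\mathbb EV_1^2\le L\sum_t\|Q_{tt}\|_F^2,\qquad\mathbb EV_2^2\le2\|Q\|_F^2.
$$

This proves (i) and bounds $\mathbb P(|V_1|>1)$.

Put $y=2\|Q\|_F\sqrt x+4\|Q\|x$. Let $h$ be a smooth function with values in $[0,1]$, equal to $0$ on $[-y,y]$ and to $1$ outside $[-y-1,y+1]$, with $|h'''|\le C$. Replace the $\varepsilon_t$ one at a time by independent standard normal vectors.

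At each step, $V_2$ is affine in $\varepsilon_t$, with coefficient $2\sum_{u\ne t}Q_{tu}\varepsilon_u$. The fourth moment of the norm of this coefficient is at most $C(\sum_u\|Q_{tu}\|_F^2)^2$. The first two moments of the exchanged vectors agree. By Taylor's theorem, the total change in $\mathbb Eh(V_2)$ is therefore at most

$$
C\sum_t\Big(\sum_u\|Q_{tu}\|_F^2\Big)^{3/2}\le C\|Q\|\|Q\|_F^2,
$$

since $\sum_u\|Q_{tu}\|_F^2\le q\|Q\|^2$.

In the Gaussian case, $V_2=\sum_i\lambda_i(\xi_i^2-1)$ with independent standard normal $\xi_i$, where $\sum\lambda_i^2\le\|Q\|_F^2$ and $\max|\lambda_i|\le2\|Q\|$. Thus

$$
\log\mathbb Ee^{\pm\theta V_2}\le\frac{\theta^2\|Q\|_F^2}{1-4\theta\|Q\|},\qquad0<\theta<\frac1{4\|Q\|}.
$$

Chernoff's bound, as in [13], gives $\mathbb P(|V_2|>y)\le2e^{-x}$. Combining the three estimates proves (ii). $\square$

The second lemma is a standard type of bound for Christoffel functions. We include a proof that covers all $d<1/2$.

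LEMMA 7. *Fix $d<1/2$, and let $\Sigma_n$ be the $n\times n$ covariance matrix with spectral density $|x|^{-2d}/2\pi$. For $|\omega|\le1$,*

$$
\mathbf e_\omega^*\Sigma_n^{-1}\mathbf e_\omega\le Cn(|\omega|+1/n)^{2d}.
$$

PROOF. The left side is the supremum, over nonzero $Q(x)=\sum_{t=1}^nc_te^{itx}$, of

$$
\frac{|Q(\omega)|^2}{(2\pi)^{-1}\int_{-\pi}^\pi|Q(x)|^2|x|^{-2d}dx}.
$$

Take a smooth function $w$, supported in $(-1,2)$ and equal to $1$ on $[0,1]$, and an integer $J\ge|d|$. Define

$$
k_t=(1-\mathsf B^{2n})^J\{e^{it\omega}w(t/n)\},
$$

where $\mathsf B$ is the backshift operator. The shifted terms vanish for $1\le t\le n$, so $k_t=e^{it\omega}$ there. Hence $Q(\omega)=(2\pi)^{-1}\int Q\hat k$, where $\hat k(x)=\sum k_te^{-itx}$. By Poisson summation, for every fixed $N$,

$$
|\hat k(x)|\le Cn\min\{1,n|x|\}^J(1+n|x-\omega|)^{-N},\qquad|x|\le\pi.
$$

The Cauchy–Schwarz inequality bounds the supremum by $C\int|\hat k(x)|^2|x|^{2d}dx$. Finally,

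$$
\min\{1,n|x|\}^{2J}|x|^{2d}\le C(|x|+1/n)^{2d}\le C(|\omega|+1/n)^{2d}(1+n|x-\omega|)^{2|d|}.
$$

Integrating with $N>|d|+1$ gives the result. $\square$

## REFERENCES

[1] Abry, P. and Didier, G. (2018). Wavelet eigenvalue regression for $n$-variate operator fractional Brownian motion. *J. Multivariate Anal.* **168** 75–104.

[2] Abry, P., Didier, G. and Li, H. (2019). Two-step wavelet-based estimation for Gaussian mixed fractional processes. *Stat. Inference Stoch. Process.* **22** 157–185.

[3] Ammon, D., Hartl, T. and Tschernig, R. (2026). Estimation and model selection in factor models with long memory. arXiv:2611.22289.

[4] Andrews, D. W. K. and Sun, Y. (2004). Adaptive local polynomial Whittle estimation of long-range dependence. *Econometrica* **72** 569–614.

[5] Carpentier, A. and Kim, A. K. H. (2015). Adaptive and minimax optimal estimation of the tail coefficient. *Statist. Sinica* **25** 1133–1144.

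[6] Chen, W. W. and Hurvich, C. M. (2006). Semiparametric estimation of fractional cointegrating subspaces. *Ann. Statist.* **34** 2939–2979.

[7] Frecon, J., Didier, G., Pustelnik, N. and Abry, P. (2016). Non-linear wavelet regression and branch & bound optimization for the full identification of bivariate operator fractional Brownian motion. arXiv:1608.07839.

[8] Giraitis, L., Robinson, P. M. and Samarov, A. (1997). Rate optimal semiparametric estimation of the memory parameter of the Gaussian time series with long-range dependence. *J. Time Ser. Anal.* **18** 49–60.

[9] Giraitis, L., Robinson, P. M. and Samarov, A. (2000). Adaptive semiparametric estimation of the memory parameter. *J. Multivariate Anal.* **72** 183–207.

[10] Goldenshluger, A. and Nemirovski, A. (1997). On spatially adaptive estimation of nonparametric regression. *Math. Methods Statist.* **6** 135–170.

[11] Hualde, J. and Robinson, P. M. (2007). Root-$n$-consistent estimation of weak fractional cointegration. *J. Econometrics* **140** 450–484.

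[12] Hualde, J. and Robinson, P. M. (2010). Semiparametric inference in multivariate fractionally cointegrated systems. *J. Econometrics* **157** 492–511.

[13] Laurent, B. and Massart, P. (2000). Adaptive estimation of a quadratic functional by model selection. *Ann. Statist.* **28** 1302–1338.

[14] Lepski, O. V. (1990). On a problem of adaptive estimation in Gaussian white noise. *Theory Probab. Appl.* **35** 454–466.

[15] Mossel, E., O'Donnell, R. and Oleszkiewicz, K. (2010). Noise stability of functions with low influences: Invariance and optimality. *Ann. of Math.* **171** 295–341.

[16] Robinson, P. M. (2008). Multiple local Whittle estimation in stationary systems. *Ann. Statist.* **36** 2508–2530.

[17] Zhang, R., Robinson, P. and Yao, Q. (2019). Identifying cointegration by eigenanalysis. *J. Amer. Statist. Assoc.* **114** 916–927.
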